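\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\DeclareRobustCommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Po}{\mathrm{Poisson}}
\newcommand{\ind}{\mathbf{1}}

\title{Rare fringe subtrees in size-conditioned Bienaym\'e trees:\\ Poisson approximation by pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kortchemski and Vetter proved that, in a large critical Bienaym\'e tree with
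offspring law attracted to a stable law, the number of marked fringe subtrees
is asymptotically Poisson or obeys a law of large numbers, provided that the
marked subtrees are microscopic and do not cluster. We give a short proof of
this theorem under the same hypotheses. Pruning disjoint fringe subtrees to
leaves and applying the cycle lemma gives an exact formula for their expected
number. Minimal marked subtrees are always disjoint, so this formula yields all
the factorial moments of their count. Neither the Chen--Stein method nor any
estimate on the path of a conditioned random walk is needed.
\end{abstract}

%==================================================================
\section{Introduction}
%==================================================================

Disjoint fringe subtrees of a Bienaym\'e tree grow independently of each other.
Fixing the number of vertices destroys this independence, and a Poisson limit
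theorem for rare fringe subtrees has to show that enough of it survives. The
aim of this note is to do so with one exact formula.

For background on fringe subtrees of random trees, see \cite{Ald91,Jan16}.
Poisson limits for large fringe subtrees of a given shape or size were found by
Cai and Devroye \cite{CD17} and by Berzunza Ojeda, Holmgren and Janson
\cite{BHJ26}. Kortchemski and Vetter \cite[Theorem~1.1]{KV26} then obtained a
criterion for general marks, where marked subtrees may have different sizes and
may contain each other. Our contribution is a simpler proof of their criterion.

\paragraph{Setting.}
Fix a probability distribution $\mu=(\mu_j)_{j\ge0}$ with mean $1$ and
$\mu_1\ne1$. Let $S_k=X_1+\dots+X_k$, with $S_0=0$, be the random walk whose
i.i.d.\ steps satisfy $\P(X_1=j-1)=\mu_j$. We say that $\mu$ is in the domain of
attraction of an $\alpha$-stable law, $\alpha\in(1,2]$, if $S_k/a_k$ converges
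in distribution, for some increasing sequence $(a_k)$, to the variable
$Y_\alpha$ with $\E[e^{-sY_\alpha}]=e^{s^\alpha}$ for $s>0$. We write $\T$ for a
Bienaym\'e (Galton--Watson) tree with offspring law $\mu$, and $\T^n$ for $\T$
conditioned on having $n$ vertices. Only values of $n$ for which this event has
positive probability are considered. The law $\mu$ may be periodic.

\subsection{Poisson approximation for marked fringe subtrees}

For a finite plane tree $T$, let $|T|$ be its number of vertices, $u_j(T)$ its
$j$-th vertex in depth-first order, and $T_u$ the fringe subtree formed by a
vertex $u$ and its descendants. Take functions $(G_k)$ from finite plane trees
to $\{0,1\}$ and a sequence of integers $(k_n)$. A tree $T$ is \emph{marked} if
$G_{k_n}(T)=1$. Put
$$
N_n=\#\{u\in\T^n: G_{k_n}(\T^n_u)=1\},
\qquad
\pi_n=\P(G_{k_n}(\T)=1).
$$
When $\pi_n=0$ we have $N_n=0$ almost surely, so we may suppose that $\pi_n>0$.

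\paragraph{Main assumptions.}
The following two conditions are those of \cite{KV26}. Both refer to a
\emph{cutoff sequence}, that is, to positive integers $M_n\to\infty$ with
$M_n=o(n)$.

\begin{mdframed}
\textbf{Assumption (M): microscopicity.} If $U_n$ is a uniformly chosen vertex
of $\T^n$, then
$$
\P\bigl(G_{k_n}(\T^n_{U_n})=1\bigr)\sim\pi_n,
\qquad
\P\bigl(|\T^n_{U_n}|>M_n \bigm| G_{k_n}(\T^n_{U_n})=1\bigr)\to0.
$$
\end{mdframed}

\begin{mdframed}
\textbf{Assumption (C): pair non-clustering.} The probabilities
$$
A_n(\ell)=\P\bigl(|\T|\ge\ell+1,\ G_{k_n}(\T)=1,\
G_{k_n}(\T_{u_{\ell+1}(\T)})=1\bigr)
$$
satisfy $\sum_{\ell=1}^{M_n}A_n(\ell)=o(n\pi_n^2)$.
\end{mdframed}

\paragraph{Main result.}
We prove the following statement.

\begin{theorem}[Kortchemski--Vetter]
\label{thm:main}
Let $\mu$ be critical and in the domain of attraction of an $\alpha$-stable
law, $\alpha\in(1,2]$. Suppose that \textup{(M)} and \textup{(C)} hold for some
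cutoff sequence $(M_n)$.
\begin{enumerate}
\item[(i)] If $(n\pi_n)$ is bounded, then $\dTV(N_n,\Po(n\pi_n))\to0$.
\item[(ii)] If $n\pi_n\to\infty$, then $N_n/(n\pi_n)\to1$ in probability. In
particular, $N_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

The declumping theorem and the extremal results of \cite{KV26} are derived
there from the statement of Theorem~\ref{thm:main}. We do not repeat those
derivations.

\paragraph{Strategy of the proof.}
Replacing $r$ disjoint fringe subtrees by $r$ labelled leaves produces a
smaller tree, and the cycle lemma counts such trees exactly. With the local
limit theorem, this shows that, on average, $r$-tuples of disjoint microscopic
fringe subtrees of $\T^n$ look like $n^r$ samples of $r$ independent copies of
$\T$ (Proposition~\ref{prop:key}). For (i), we count only the \emph{minimal}
marked subtrees, those containing no other marked subtree. They are disjoint,
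so the proposition gives all their factorial moments, and by (C) a negligible
number of marks is lost. For (ii), the cases $r=1$ and $r=2$ of the proposition
give the second moment.

\paragraph{Relation with earlier arguments.}
The proof in \cite[Sec.~4]{KV26} applies a refined form of the Chen--Stein
bound of \cite{AGG89} to windows of $M_n$ steps of a random walk bridge. The sum
of the steps in a window is random, and its effect on the rest of the bridge
must be controlled. This is done there with two further truncations, a
tightness estimate for the walk, and a continuity estimate for the bridge with
respect to its endpoint. Here we remove the subtree itself instead of a window
around it. Its steps always add up to $-1$, so none of these estimates is
required. Our first step, discarding subtrees larger than $M_n$, is the same as
in \cite{KV26}.

The closest precedent for our method is the work of Berzunza Ojeda, Holmgren
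and Janson on trees with prescribed degrees. They compute moments of fringe
subtree counts by replacing subtrees with leaves
\cite[Lemmas~3.1 and~3.3]{BHJ23}, and deduce Poisson limits by the method of
moments \cite[Sec.~3.1]{BHJ26}. Lemma~\ref{lem:prune} below is a version of
their computation for Bienaym\'e trees. Its case $r=1$ is in
\cite[Lemma~5.1]{Jan16} and \cite[Sec.~2.3]{KV26}, and formulas for $r=2$ appear
in \cite{Jan16,CD17}. Counting one representative in each cluster is also a
classical idea \cite{Ald89,AGG89}, used in another form in \cite{KV26}. What we
add is the observation that these tools, applied to minimal marked subtrees,
prove the general criterion with no information on overlaps of three or more
marks.

\tableofcontents

%==================================================================
\section{Bienaym\'e trees, coding by walks and classical tools}
%==================================================================

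\subsection{Plane trees and the cycle lemma}

Write $\varnothing$ for the root of a plane tree $T$ and $k_u(T)$ for the number
of children of $u$, so that $\P(\T=T)=\prod_{u\in T}\mu_{k_u(T)}$. Vertices
$v_1,\dots,v_r$ are \emph{unrelated} if they are distinct and none is an
ancestor of another. Equivalently, their fringe subtrees are disjoint.

Call a sequence $(x_1,\dots,x_m)$ of integers $\ge-1$ a \emph{bridge} if its sum
is $-1$, and an \emph{excursion} if moreover $x_1+\dots+x_i\ge0$ for all $i<m$.
We use two standard facts \cite[Lemmas~6.3 and~6.1]{Pit06}.
\begin{itemize}
\item[--] \emph{Coding.} Listing the numbers $k_u(T)-1$ in depth-first order is
a bijection from plane trees with $m$ vertices to excursions of length $m$.
\item[--] \emph{Cycle lemma.} Among the $m$ cyclic shifts of a bridge of length
$m$, exactly one is an excursion.
\end{itemize}

\subsection{Toolbox}

\paragraph{Local limit theorem.}
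Since $\mu_0>0$, the span of $\mu$ is $d=\gcd\{j:\mu_j>0\}$. Let $\varphi$ be the
density of $Y_\alpha$. Gnedenko's theorem \cite[Theorem~4.2.1]{IL71} reads
$$
\sup_{j\,:\;j+k\in d\mathbb Z}
\bigl|a_k\P(S_k=j)-d\,\varphi(j/a_k)\bigr|
\ \mathop{\longrightarrow}_{k\to\infty}\ 0.
$$
The function $\varphi$ is continuous with $\varphi(0)>0$, and $(a_k)$ is
regularly varying of index $1/\alpha$ \cite[Secs.~XVII.5--6]{Fel71}. In
particular $a_k/a_n\to1$ when $k/n\to1$. Hence, for fixed integers $j$ and
$r\ge1$, as $n\to\infty$,
\begin{equation}
\label{eq:llt}
a_n\P(S_k=j)\to d\,\varphi(0)>0
\quad\text{uniformly over } k\in[n-rM_n,\,n] \text{ with } j+k\in d\mathbb Z.
\end{equation}

\paragraph{Method of moments.}
Write $(x)_r=x(x-1)\cdots(x-r+1)$. If the $Z_n$ are finite sums of indicator
variables and $(\lambda_n)$ is a bounded nonnegative sequence, then
\begin{equation}
\label{eq:mom}
\E[(Z_n)_r]-\lambda_n^r\to0 \ \text{ for all } r\ge1
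\qquad\Longrightarrow\qquad
\dTV(Z_n,\Po(\lambda_n))\to0.
\end{equation}
Indeed, by passing to subsequences we may assume that $\lambda_n\to\lambda\ge0$.
Then $Z_n$ converges in distribution to $\Po(\lambda)$ by
\cite[Corollary~6.8]{JLR00}, and so does $\Po(\lambda_n)$. For laws on the
integers, this convergence also holds in total variation.

%==================================================================
\section{Counting disjoint fringe subtrees}
%==================================================================

\subsection{The pruning formula}

\begin{lemma}
\label{lem:prune}
Let $r\ge1$, let $t_1,\dots,t_r$ be plane trees, and suppose that
$k=n-|t_1|-\dots-|t_r|\ge0$. The expected number of $r$-tuples
$(v_1,\dots,v_r)$ of unrelated vertices of $\T^n$ with $\T^n_{v_i}=t_i$ for all
$i$ equals
\begin{equation}
\label{eq:prune}
n\,\frac{(k+r-1)!}{k!}\cdot\frac{\P(S_k=r-1)}{\P(S_n=-1)}
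\cdot\prod_{i=1}^r\P(\T=t_i).
\end{equation}
\end{lemma}

\begin{proof}
Consider plane trees with $k+r$ vertices in which $r$ distinct leaves carry the
labels $1,\dots,r$. The weight of such a tree is the product of $\mu_{k_u}$ over
its $k$ unlabelled vertices $u$. Let $w_r(k)$ be the sum of these weights. We
claim that, for all $k,r\ge0$ with $k+r\ge1$,
\begin{equation}
\label{eq:w}
w_r(k)=\frac{(k+r-1)!}{k!}\,\P(S_k=r-1).
\end{equation}
These trees are coded by excursions of length $k+r$ in which $r$ entries equal
to $-1$ carry the labels, each unlabelled entry $x$ contributing a factor
$\mu_{x+1}$ to the weight. The \emph{bridges} labelled in this way have total
weight $\frac{(k+r)!}{k!}\P(S_k=r-1)$: there are $(k+r)!/k!$ ways to place the
labels, and the other $k$ entries must add up to $r-1$. Cyclic shifts preserve
weights, so by the cycle lemma the excursions carry a fraction $1/(k+r)$ of this
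total. This proves \eqref{eq:w}.

Now let $T$ be a tree with $n$ vertices, and let $v_1,\dots,v_r$ be unrelated
vertices with $T_{v_i}=t_i$. Delete the strict descendants of each $v_i$ and give
it the label $i$. This is a bijection from such pairs $(T,(v_i))$ onto the
labelled trees above, whose inverse grafts $t_i$ on the leaf labelled $i$.
Moreover, $\P(\T=T)$ is the weight of the pruned tree times
$\prod_i\P(\T=t_i)$. Since $\P(|\T|=n)=w_0(n)$, the required expectation is
$$
\frac{w_r(k)}{w_0(n)}\prod_{i=1}^r\P(\T=t_i),
$$
which is \eqref{eq:prune} by \eqref{eq:w}.
\end{proof}

\subsection{Microscopic subtrees}

For a function $f$ on finite plane trees, set
$$
D_r(f)=\sum_{(v_1,\dots,v_r)\text{ unrelated}}
f(\T^n_{v_1})\cdots f(\T^n_{v_r}).
$$
In particular, $D_1(f)=\sum_{v\in\T^n}f(\T^n_v)$.

\begin{proposition}
\label{prop:key}
For each $n$, let $f_n\ge0$ be a function that vanishes on trees with more than
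$M_n$ vertices. Then, for every fixed $r\ge1$,
$$
\E[D_r(f_n)]=(1+o(1))\,\bigl(n\,\E[f_n(\T)]\bigr)^r.
$$
\end{proposition}

\begin{proof}
Take $n$ so large that $rM_n\le n$. Then $\E[D_r(f_n)]$ is obtained by
multiplying \eqref{eq:prune} by $f_n(t_1)\cdots f_n(t_r)$ and summing over all
trees $t_i$ with $|t_i|\le M_n$ and $\P(\T=t_i)>0$. It is enough to show that
the first two factors in \eqref{eq:prune} have product $(1+o(1))n^r$, uniformly
over these trees.

We have $n-rM_n\le k\le n$, so the first factor $n(k+1)\cdots(k+r-1)$ is
uniformly $(1+o(1))n^r$. Next, in a tree $t$ of positive probability all
outdegrees are multiples of $d$, and hence so is their sum $|t|-1$. Thus $d$
divides both $n-1$ and $k+r-1=(n-1)-\sum_i(|t_i|-1)$. Therefore \eqref{eq:llt}
applies to the numerator and to the denominator of the second factor, which
tends to $1$ uniformly.
\end{proof}

%==================================================================
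\section{Proof of the Poisson approximation using factorial moments}
%==================================================================

\subsection{Restating the assumptions}

Put $\lambda_n=n\pi_n$ and
$$
f_n(t)=G_{k_n}(t)\,\ind_{\{|t|\le M_n\}},
\qquad
h_n(t)=f_n(t)\sum_{v\in t,\ v\ne\varnothing}G_{k_n}(t_v).
$$
Then $W_n=D_1(f_n)$ counts the marked fringe subtrees of $\T^n$ with at most
$M_n$ vertices, and $D_1(h_n)$ counts the pairs of such subtrees in which the
first strictly contains the second.

Assumption (M) says that $\E[N_n]\sim\lambda_n$ and
$\E[N_n-W_n]=o(\E[N_n])$. With Proposition~\ref{prop:key} for $r=1$, this gives
\begin{equation}
\label{eq:M}
\E[N_n]\sim\E[W_n]\sim n\,\E[f_n(\T)]\sim\lambda_n.
\end{equation}
Listing the non-root vertices of $\T$ in depth-first order and using (C), we
also get
\begin{equation}
\label{eq:C}
n\,\E[h_n(\T)]\le n\sum_{\ell=1}^{M_n}A_n(\ell)=o(\lambda_n^2).
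\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of \textup{(i)}]
Let $g_n=f_n\ind_{\{h_n=0\}}$ be the indicator of the minimal marked trees with
at most $M_n$ vertices, and let $Z_n=D_1(g_n)$. Since $f_n-h_n\le g_n\le f_n$ and
$(\lambda_n)$ is bounded, \eqref{eq:M} and \eqref{eq:C} give
\begin{equation}
\label{eq:g}
n\,\E[g_n(\T)]=\lambda_n+o(1).
\end{equation}
A vertex counted by $Z_n$ has no marked fringe subtree strictly below it, so
distinct vertices counted by $Z_n$ are unrelated. Thus $(Z_n)_r=D_r(g_n)$, and
Proposition~\ref{prop:key} yields
$$
\E[(Z_n)_r]=\lambda_n^r+o(1)\qquad\text{for every } r\ge1.
$$
By \eqref{eq:mom}, $\dTV(Z_n,\Po(\lambda_n))\to0$. Finally $Z_n\le N_n$, so
$\P(N_n\ne Z_n)\le\E[N_n]-\E[Z_n]$. This tends to $0$ because both expectations
are $\lambda_n+o(1)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Two fringe subtrees are equal, disjoint, or strictly nested. Hence
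$$
W_n^2=W_n+D_2(f_n)+2D_1(h_n).
$$
By Proposition~\ref{prop:key}, \eqref{eq:M} and \eqref{eq:C}, the three terms on
the right have expectations $(1+o(1))\lambda_n$, $(1+o(1))\lambda_n^2$ and
$o(\lambda_n^2)$. As $\lambda_n\to\infty$, it follows that
$\E[W_n^2]\sim\lambda_n^2$. Since $\E[W_n]\sim\lambda_n$, we get
$W_n/\lambda_n\to1$ in $L^2$. Also $W_n\le N_n$ and $\E[N_n-W_n]=o(\lambda_n)$ by
\eqref{eq:M}. Therefore $N_n/\lambda_n\to1$ in $L^1$, and so in probability.
\end{proof}

\begin{remark}
\normalfont
The argument also shows exactly how much non-clustering (i) requires. Assume
only (M) and that $(\lambda_n)$ is bounded, and put $\nu_n=n\,\E[g_n(\T)]$, which
is bounded as well. Proposition~\ref{prop:key} and \eqref{eq:mom} still give
$\dTV(Z_n,\Po(\nu_n))\to0$. Every marked tree contains a minimal one, so $W_n=0$
if and only if $Z_n=0$. Moreover $\P(N_n\ne W_n)\to0$ by \eqref{eq:M}. Thus
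$$
\P(N_n=0)-e^{-\nu_n}\to0,
$$
however strongly the marks cluster. The conclusion of (i) therefore forces
$\lambda_n-\nu_n\to0$, which is \eqref{eq:g}. Conversely, \eqref{eq:g} is the
only consequence of (C) used in the proof of (i), so it is necessary and
sufficient.
\end{remark}

\end{document}
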